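# Spectral Triples for Tiling Algebras: Metric, Index and Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pearson and Bellissard, followed by Julien and Savinien, equipped the transversal of a tiling space with a spectral triple. We construct spectral triples on the noncommutative $C^*$-algebra of the tiling itself. Every repetitive aperiodic tiling of finite local complexity has a finitely summable one whose Connes distance induces the weak\* topology on states and recovers the metric of the transversal. The argument also shows that every separable unital $C^*$-algebra has a spectral triple inducing the weak\* topology. For substitution tilings, we realize every homomorphism from $K_0$ to $\mathbb Z$ as the index map of such a triple, and we determine the smallest possible spectral dimension. For the integer gap labels of the Fibonacci, Penrose and Danzer tilings it is $2$, $4$ and $6$. Without self-similarity, an index map may have no finitely summable realization.

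## 1 Introduction and summary of the results

Pearson and Bellissard [PB] attached a spectral triple to any ultrametric Cantor set, with the transversal $\Xi$ of a tiling space as the intended application. Julien and Savinien [JS] worked out the case of substitution tilings of $\mathbb R^d$. They found that the $\zeta$-function has abscissa $d$, recovered the patch frequencies from the Dixmier trace, and computed the spectra of the associated Laplacians with Cuntz–Krieger operators. Both papers aimed at a Riemannian counterpart to the noncommutative topology of aperiodic solids.

These triples, like those of [KS], are defined on commutative algebras. Hamiltonians, gap labels and Chern numbers belong to the noncommutative algebra $A$ of the tiling, which also contains the translations. A Riemannian structure on $A$ should be finitely summable, its Connes distance should induce the weak\* topology on states [Co89, Ri], and its index map should compute topological invariants.

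The difficulty is that translations act expansively on $\Xi$. The standard constructions of metrics on crossed products assume equicontinuity or a similar condition [BMR, HSWZ, KK]. Quantum metrics for expansive systems have been obtained by measuring commutators in Schatten norms [GeM]. Triples on noncommutative tiling and subshift algebras appear in [JP, MW, BM], but to our knowledge none was known to induce the weak\* topology on the states of $A$.

On the side of index theory, finite summability of $K$-homology has been established for boundaries of hyperbolic groups [EN], Cuntz–Krieger algebras [GM] and Ruelle algebras [Ge]. Those results concern bounded Fredholm modules over purely infinite algebras, which have no finitely summable spectral triples [Co89]. Here we obtain all three properties together on $A$, with the optimal dimension.

### Results of the paper

Let $A_r\subset A$ be the space of operators of range $r$ whose coefficients depend on patches of radius $r$. These play the role of trigonometric polynomials. We call a spectral triple *geometric* if it satisfies the Bernstein and Jackson inequalities

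$$\|[D,a]\|\le Cr\|a\|\quad(a\in A_r),\tag{B}$$

$$\operatorname{dist}(a,A_r)\le \frac{C}{r+1}\,\|[D,a]\|\quad(a=a^*\text{ Lipschitz}).\tag{J}$$

The Connes distance of a geometric triple induces the weak\* topology, and on $\Xi$ it is bi-Lipschitz equivalent to the tiling metric (Proposition 3.1).

**Corollary 3.4.** *The algebra of any repetitive aperiodic tiling of $\mathbb R^d$ with finite local complexity has a geometric spectral triple of spectral dimension $d$.*

The proof is not specific to tilings. It gives a noncommutative metrization theorem, which covers crossed products by arbitrary actions of countable groups.

**Corollary 3.5.** *Every separable unital $C^*$-algebra has a spectral triple whose Connes distance induces the weak\* topology on states. Any prescribed countably generated dense $*$-subalgebra can be made Lipschitz.*

Now let the tiling come from a primitive substitution with inflation factor $\lambda$. The substitution induces an automorphism $\alpha$ of $K_0(A)$. For a nonzero homomorphism $x:K_0(A)\to\mathbb Z$, put

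$$\delta(x)=\lim_{n\to\infty}\frac{\log\|x\circ\alpha^n\|}{n\log\lambda}.$$

Let $\mathcal N_D(R)$ be the number of eigenvalues of $D$ of modulus at most $R$. Our main result is the following.

**Theorems 5.1 and 5.2.** *Every nonzero homomorphism $x:K_0(A)\to\mathbb Z$ is the index map of a geometric spectral triple with*

$$c\,R^{\,d+\delta(x)}\le\mathcal N_D(R)\le C\,R^{\,d+\delta(x)}(\log R)^C\qquad(R\text{ large}).$$

*The lower bound holds for every spectral triple with index map $x$ that satisfies (B).*

The least spectral dimension is therefore exactly $d+\delta(x)$. The residue of these triples is the trace per unit volume (Proposition 5.3). For gap labels the dimension has a closed form.

**Corollary 6.1.** *Suppose that $\Lambda=\lambda^d$ is an algebraic unit, and let $\Lambda'$ be a conjugate of least modulus. Every nonzero integer coordinate on the gap-labelling group is the index map of a geometric triple. The least possible dimension is $d\,(1-\log|\Lambda'|/\log\Lambda)$.*

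For the Fibonacci, Penrose and Danzer tilings this is the rank of the lattice from which they are projected. Proposition 6.2 shows that finite summability can fail for repetitive tilings that are not self-similar.

We treat pairings with $K_0$ only. We realize index maps, which determine the $K$-homology class when $K_1(A)$ is free, as it is for the Penrose tiling [AP]. We do not claim regularity or a real structure.

Several ingredients have known ancestors. The length operator of a filtration goes back to [Co89, Vo90, OR], and countable sums of simple blocks were used to produce metrics in [CI]. Our smoothing lemma follows the partition of unity arguments of dynamic asymptotic dimension [GWY]. The lower bound is an index argument in the manner of Vafa and Witten [VW], and the upper bound is a quantitative Eilenberg swindle.

## 2 Tiling algebras and spectral triples

We fix notation and recall the facts we need. The letters $c,C$ denote positive constants that may change from line to line.

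### 2.1 Local operators

Let $T$ be a repetitive aperiodic tiling of $\mathbb R^d$ with finite local complexity, with hull $\Omega$ and transversal $\Xi$. We identify each tile with its puncture, and call its labelled prototile its *type*. The *$r$-patch* at $t\in T$ is the labelled set $\{u-t: u\in T,\ |u-t|\le r\}$. For distinct points of $\Xi$, put $d_\Xi=1/r$, where $r\ge1$ is the least integer for which their $r$-patches at the origin differ.

Let $H=\ell^2(T)$, and let $X$ be the position operator. Put $A_0=\mathbb C1$. For an integer $r\ge1$, let $A_r$ consist of the matrices $a$ such that $a(t,t+v)$ and $a(t+v,t)$ vanish for $|v|>r$ and depend only on $v$ and the $r$-patch at $t$.

These spaces form a *filtration*: they are increasing, finite-dimensional and self-adjoint, and $A_rA_{r'}\subset A_{r+r'}$. Let $\mathcal A=\bigcup_rA_r$, and let $A$ be its norm closure.

The algebra $A$ is the $C^*$-algebra of the tiling groupoid. It is simple and Morita equivalent to $C(\Omega)\rtimes\mathbb R^d$ [KP]. It therefore satisfies the universal coefficient theorem (UCT) [RS], and it contains no nonzero compact operator. Each point of $\Xi$ defines a state, which sends $a\in A_r$ to the diagonal coefficient attached to its $r$-patch.

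**Lemma 2.1.** *Let $X$ be a diagonal operator with values in $\mathbb R^d$. Let $a$ be a bounded operator whose coefficients vanish between points at distance greater than $r$. If $g:\mathbb R^d\to\mathbb R$ is $1$-Lipschitz, then $a$ preserves the domain of $g(X)$ and $\|[g(X),a]\|\le C_d\,r\|a\|$.*

*Proof.* Partition $\mathbb R^d$ into half-open cubes of side $r$. Write $g=g_0+g_1$, where $g_0$ is constant on each cube and $|g_1|\le\sqrt d\,r$. Write $a=\sum a_v$ over $v\in\{-1,0,1\}^d$, where $a_v$ collects the blocks from each cube to its neighbour in direction $v$. Then $\|a_v\|\le\|a\|$ and $\|[g_0(X),a_v]\|\le C_dr\|a\|$. Also $\|[g_1(X),a]\|\le2\sqrt d\,r\|a\|$. ∎

### 2.2 Substitution tilings

A *substitution tiling* will mean a tiling as above that comes from a primitive substitution $\omega$ with inflation factor $\lambda>1$. As in [AP], the tiles are cells; polytopes suffice. After replacing $\omega$ by a power, we may choose $T$ with $\omega(T)=T$.

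Each tile $t$ then lies in a unique supertile $\omega^n(s)$, and we write $s=\pi_n(t)$. If $\kappa$ bounds the diameters of the tiles, then

$$|\lambda^{-n}t-\pi_n(t)|\le\kappa.\tag{2.1}$$

By recognizability [So98], iterated $n$ times, the $C\lambda^n$-patch at $t$ determines this supertile and the position of $t$ in it. By unique ergodicity [So97], $A$ has a unique tracial state $\tau$.

### 2.3 Spectral triples

Let $A$ be any unital $C^*$-algebra with a filtration whose union $\mathcal A$ is dense. Consider a unital representation of $A$ and a self-adjoint operator $D$ with compact resolvent. An element $a$ is *Lipschitz* if it preserves $\operatorname{dom}D$ and $[D,a]$ is bounded. These data form a *spectral triple* if every element of $\mathcal A$ is Lipschitz.

The *spectral dimension* is the abscissa of convergence of $\zeta(s)=\operatorname{Tr}(1+D^2)^{-s/2}$. The *Connes distance* between two states is

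$$d_D(\varphi,\psi)=\sup\{|\varphi(a)-\psi(a)| : a=a^*\text{ Lipschitz},\ \|[D,a]\|\le1\}.$$

Let $h\in M_k(\mathcal A)$ be self-adjoint with spectrum within $1/4$ of $\{0,1\}$, and let $p$ be its spectral projection near $1$. We call such a $p$ *almost local*. These projections generate $K_0(A)$. The Riesz integral shows that $p$ is Lipschitz and

$$\|[D,p]\|\le8\|[D,h]\|.\tag{2.2}$$

An even triple has $D=\begin{pmatrix}0&D_+^*\\D_+&0\end{pmatrix}$, and its *index map* sends $[p]$ to $\operatorname{index}(pD_+p)$.

**Lemma 2.2.** *For an even triple and a Lipschitz projection $p\in M_k(A)$,*

$$|\operatorname{index}(pD_+p)|\le k\,\mathcal N_D(\|[D,p]\|).$$

*Proof.* If $\xi=p\xi$ lies in the kernel of $pDp$, then $D\xi=(1-p)[D,p]\xi$. So $\|D\xi\|\le\|[D,p]\|\,\|\xi\|$ on this kernel, and the min–max principle bounds its dimension. ∎

## 3 Connes distance

In this section $A$ is any unital $C^*$-algebra with a filtration whose union is dense.

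### 3.1 Consequences of the two inequalities

**Proposition 3.1.** *The Connes distance of a geometric triple induces the weak\* topology on states. For a tiling algebra, its restriction to $\Xi$ is bi-Lipschitz equivalent to $d_\Xi$.*

*Proof.* Let $a=a^*$ and $\|[D,a]\|\le1$. By (J) with $r=0$, we may subtract a scalar and assume $\|a\|\le C$. By (J) again, $a$ is within $C/(r+1)$ of an element of $A_r$ of norm at most $2C$. Together with (B), this gives

$$\frac{\|(\varphi-\psi)|_{A_r}\|}{Cr}\le d_D(\varphi,\psi)\le\frac{2C}{r+1}+2C\|(\varphi-\psi)|_{A_r}\|,$$

for $r\ge1$ on the left and $r\ge0$ on the right. The $A_r$ are finite-dimensional with dense union, so the first claim follows.

Two points of $\Xi$ at distance $1/r$ agree on $A_{r-1}$ and are separated by a projection in $A_r$. This gives the second claim. ∎

### 3.2 A metrization theorem

Let $\varphi$ be a state with GNS space $H_\varphi$ and cyclic vector $\xi$. Let $N_\varphi$ be the operator equal to $n$ on $A_n\xi\ominus A_{n-1}\xi$, with $N_\varphi\xi=0$. It has compact resolvent. An element of $A_r$ moves its eigenvalues by at most $r$, so Lemma 2.1 applies to functions of $N_\varphi$.

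The key step is to let the state depend on the element being tested.

**Lemma 3.2.** *Let $a=a^*\in A$ and $n\ge0$. There is a state $\varphi$ such that $W=\min(N_\varphi,n+1)$ satisfies*

$$\|[W,a]\|\ge(n+1)\operatorname{dist}(a,A_n).$$

*Proof.* We may assume $a\notin A_n$. By Hahn–Banach, there is a hermitian functional $f$ of norm $1$ that vanishes on $A_n$ and has $f(a)=\operatorname{dist}(a,A_n)$. Let $f=f_+-f_-$ be its Jordan decomposition, and put $\varphi=f_++f_-$.

By Cauchy–Schwarz, $|f(b)|\le\varphi(b^*b)^{1/2}$. Hence $f(b)=\langle b\xi,\eta\rangle$ for a vector $\eta$ of norm at most $1$, which is orthogonal to $A_n\xi$. Thus $W\eta=(n+1)\eta$ and $W\xi=0$. It follows that $\langle[W,a]\xi,\eta\rangle=(n+1)f(a)$. ∎

**Theorem 3.3.** *Let $A$ be represented unitally and faithfully on a separable space $H$, with no nonzero element acting compactly. Let $N\ge1$ be a self-adjoint operator on $H$ with compact resolvent that satisfies (B). Then $A$ has an even geometric spectral triple $D^{\rm met}$ with zero index map, such that for large $R$*

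$$\mathcal N_N(R/2)\le\mathcal N_{D^{\rm met}}(R)\le C\,\mathcal N_N(2R)\log R.$$

*Proof.* We first move the operators of Lemma 3.2 to $H$. Fix $a=a^*$, an integer $n$, and $0<\eta\le1/(n+1)$. By Voiculescu's theorem [Vo76], the representation on $H_\varphi\oplus H$ is approximately unitarily equivalent to the one on $H$. Choose a unitary that intertwines them up to $\eta\|b\|$ for all $b$ in the span of $a$ and $A_{n+1}$.

Conjugating $W\oplus0$ by this unitary gives a self-adjoint $W'$ on $H$ with $\|W'\|\le n+1$ and

$$\|[W',a]\|\ge(n+1)\big(\operatorname{dist}(a,A_n)-2\eta\|a\|\big).$$

This operator satisfies (B) with an absolute constant. For $r\le n+1$ this follows from Lemma 2.1 and the choice of $\eta$. For $r>n+1$ it follows from the bound on $\|W'\|$.

Let $a$ run through a countable dense set of self-adjoint elements, let $n$ run through $\mathbb N$, and let $\eta$ tend to $0$. We obtain a sequence $(W_k)$ satisfying (B) uniformly. For fixed $n$ the operators involved are uniformly bounded, so by density

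$$\sup_k\|[W_k,a]\|\ge(n+1)\operatorname{dist}(a,A_n)\qquad\text{for all }a=a^*\in A\text{ and }n\ge0.\tag{3.1}$$

Choose $m_k\ge\max(2^k,2\|W_k\|)$ and define

$$D^{\rm met}_+=\bigoplus_{k\ge1}\Delta_k,\qquad\Delta_k=N+m_k+iW_k.$$

Inequality (B) is clear. If $a=a^*$ is Lipschitz, then $i[W_k,a]$ is the self-adjoint part of $[\Delta_k,a]$. So (3.1) gives (J).

Both $\Delta_k$ and $\Delta_k^*$ satisfy $\|\Delta\xi\|\ge\frac12\|(N+m_k)\xi\|$. The $k$-th block thus has at most $2\mathcal N_N(2R)$ eigenvalues in $[-R,R]$, and none if $m_k>2R$. This gives the compact resolvent and the upper bound. The first block gives the lower bound.

Finally, let $p$ be almost local. Each $p\Delta_kp$ and its adjoint have real part at least $1$. Hence $pD_+^{\rm met}p$ is invertible and has index $0$. ∎

Adding $D^{\rm met}$ to any even triple satisfying (B) produces a geometric triple with the same index map.

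**Corollary 3.4.** *Every tiling algebra as in §2.1 has a geometric spectral triple of spectral dimension $d$.*

*Proof.* Take $H=\ell^2(T)$ and $N=1+|X|$. Lemma 2.1 gives (B), and $\mathcal N_N(R)$ is comparable to $R^d$. ∎

**Corollary 3.5.** *Let $\mathcal A$ be a countably generated dense unital $*$-subalgebra of a unital $C^*$-algebra $A$. There is a spectral triple on $A$ for which $\mathcal A$ is Lipschitz and $d_D$ induces the weak\* topology.*

*Proof.* Filter $\mathcal A$ by giving degree $j$ to the $j$-th generator and its adjoint. Choose a faithful state $\varphi$, and put $H=\bigoplus_{j\ge1}H_\varphi$ and $N=\bigoplus_j(N_\varphi+j)$. Apply Theorem 3.3 and Proposition 3.1. ∎

## 4 Cuntz–Krieger operators and $K$-homology

In this section and the next, $T$ is a substitution tiling.

### 4.1 The action of the substitution

An edge of the Bratteli diagram is a pair $e=(i,y)$, where $i$ is a prototile punctured at $0$ and $y$ is a tile of $\omega(i)$. Let $S_e$ send $\delta_s$ to $\delta_{\lambda s+y}$ if $s$ has type $i$, and to $0$ otherwise.

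These partial isometries satisfy the Cuntz–Krieger relations. In particular, their ranges are orthogonal and fill $H$, and $S_e^*S_e$ is the projection onto the tiles of type $i$. Moreover

$$S_e^*\mathcal AS_f\subset\mathcal A,\qquad S_e\mathcal AS_f^*\subset\mathcal A.\tag{4.1}$$

The first inclusion holds because a patch determines its image under $\omega$. The second is recognizability.

Choose one edge $e(i)=(i,y_i)$ for each prototile. Then $I=\sum_iS_{e(i)}$ is an isometry, and we put $\iota(a)=IaI^*$.

**Proposition 4.1.** *The map $\iota$ is an isomorphism of $A$ onto a full corner of $A$. Let $\alpha$ be the induced automorphism of $K_j(A)$. Then $K_j(A)$ is a finitely generated $\mathbb Z[\alpha^{\pm1}]$-module, of finite rank over $\mathbb Z$ and with finite torsion subgroup.*

*Proof.* The first statement follows from (4.1) and simplicity.

On the transversal, $\iota$ is induced by $T'\mapsto\omega(T')-y_i$, where $i$ is the type of the tile at the origin. Under the Morita equivalence with $C(\Omega)\rtimes\mathbb R^d$, it therefore corresponds to the automorphism induced by $(T',v)\mapsto(\omega T',\lambda v)$. Connes' Thom isomorphism [Co81] identifies $K_j(A)$ with $K^{j+d}(\Omega)$, and $\alpha$ with $(\omega^*)^{\pm1}$.

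By [AP], $\Omega$ is the inverse limit of a finite complex under a single map, and $\omega$ is the shift. So $K_j(A)$ is the direct limit of a finitely generated abelian group under one endomorphism. The remaining claims follow. ∎

It follows that $L=\operatorname{Hom}(K_0(A),\mathbb Z)$ is free of finite rank. We also write $\alpha$ for the automorphisms that $\iota$ induces on $L$ and on the $K$-homology group $K^0(A)$.

**Definition 4.2.** For $0\ne x\in L$, let $q_x$ be the monic polynomial of least degree with $q_x(\alpha)x=0$. Let $\theta(x)$ be the largest modulus of its roots, and put $\delta(x)=\log\theta(x)/\log\lambda$.

The polynomial $q_x$ is integral with constant term $\pm1$, so $\theta(x)\ge1$. For any norm on $L\otimes\mathbb R$ we have $c\,\theta(x)^n\le\|\alpha^nx\|\le C(n+1)^C\theta(x)^n$. This agrees with the definition in the introduction.

The group $K^0(A)$ can be uncountable. The next lemma places $x$ in a finitely generated invariant subgroup.

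**Lemma 4.3.** *There is $\tilde x\in K^0(A)$ with index map $x$ that is annihilated by $\tilde q(\alpha)$, where $\tilde q(z)=(z^j-1)q_x(z)$ for some $j\ge1$.*

*Proof.* The UCT gives an $\alpha$-equivariant exact sequence

$$0\to\operatorname{Ext}(K_1(A),\mathbb Z)\to K^0(A)\to L\to0.$$

Choose a lift $x'$ of $x$. Then $q_x(\alpha)x'$ lies in the Ext term.

Let $G$ be the quotient of $K_1(A)$ by its torsion subgroup. The cokernel of $\operatorname{Ext}(G,\mathbb Z)\to\operatorname{Ext}(K_1(A),\mathbb Z)$ is finite, so some $\alpha^j$ acts trivially on it. Thus $\tilde q(\alpha)x'$ comes from $\operatorname{Ext}(G,\mathbb Z)$. It suffices to show that $\tilde q(\alpha)$ is onto on this group, since we can then correct $x'$.

Let $G_0$ and $G_1$ be the kernel and image of $\tilde q(\alpha)$ on $G$. The module $G$ is Noetherian, so $G_0$ is finitely generated over $\mathbb Z[z^{\pm1}]/(\tilde q)$. This ring is a finitely generated abelian group. Hence $G_0$ is free and $\operatorname{Ext}(G_0,\mathbb Z)=0$.

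The inclusion $G_1\subset G$ and the surjection $G\to G_1$ now induce surjections

$$\operatorname{Ext}(G,\mathbb Z)\to\operatorname{Ext}(G_1,\mathbb Z)\to\operatorname{Ext}(G,\mathbb Z).$$

Their composite is $\tilde q(\alpha)$. ∎

### 4.2 The dual algebra

Call an operator on $H$ *type preserving* if it commutes with the projections onto the tile types. On such operators,

$$\Phi(W)=\sum_eS_eWS_e^*$$

is a unital $*$-endomorphism. It satisfies $I^*\Phi(W)I=W$, so $\Phi(W)$ is compact if and only if $W$ is.

Let $\mathfrak D$ be the algebra of type preserving operators that commute with $A$ modulo compacts. Its image $\mathfrak Q$ in the Calkin algebra is the whole commutant of $A$ there. Paschke duality [HR, Chapters 5 and 8] states that $K^0(A)\cong K_1(\mathfrak Q)$. A unitary $V$ over $\mathfrak Q$ pairs with a projection $p$ over $A$ by $\operatorname{index}(pVp)$.

Since $S_e^*[\Phi(W),a]S_f=[W,S_e^*aS_f]$, the first inclusion in (4.1) shows that $\Phi$ preserves $\mathfrak D$. The identity $I^*\Phi(W)I=W$ says that $\iota^*[\Phi V]=[V]$. Hence

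$$\Phi_*=\alpha^{-1}\quad\text{on }K_1(\mathfrak Q).\tag{4.2}$$

### 4.3 Smoothing

We need to replace $\Phi^n(W)$ by a nearby operator whose commutators with $A_r$ are of order $r\lambda^{-n}$.

The *collar* of a tile $s$ is $\{u\in T:|u-s|\le4\kappa\}$. Choose $K\ge4\kappa$ so that distinct tiles with the same $K$-patch are more than $8\kappa$ apart. This is possible, since otherwise finite local complexity and compactness would produce a tiling in $\Omega$ with a period.

Call the $K$-patch of a tile its *colour*, and let $T_j$ be the set of tiles of colour $j$. The collars of the tiles in $T_j$ are disjoint translates of one another. For each offset $v$ in this collar, let $b_{j,v}\in\mathcal A$ send $\delta_s$ to $\delta_{s+v}$ for $s\in T_j$ and vanish on the other basis vectors. Put

$$\varepsilon(W)=\sum_{j,v}\|[W,b_{j,v}^*]\|,\qquad W^{(j)}=\sum_vb_{j,v}Wb_{j,v}^*.$$

The operator $W^{(j)}$ is type preserving and has norm at most $\|W\|$.

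Let $g(y)=\max(0,2\kappa-|y|)$ and $\phi_s(y)=g(y-s)/\sum_{u\in T}g(y-u)$. This is a uniformly Lipschitz partition of unity on $\mathbb R^d$, and $\phi_s(\cdot+s)$ depends only on the colour of $s$. Define

$$f_{j,n}=\sum_{s\in T_j}\phi_s(\lambda^{-n}X),\qquad\Psi_n(W)=\sum_jf_{j,n}\,\Phi^n(W^{(j)}).$$

These maps extend entrywise to matrices.

**Lemma 4.4.** *There is $C$ such that the following hold for all $n$, $k$ and $W\in M_k(\mathfrak D)$.*

1. *$\|\Psi_n(W)\|\le C\|W\|$, and $\|[\Psi_n(W),a]\|\le Cr\lambda^{-n}\|W\|\|a\|$ for $a\in A_r$.*
2. *$\Psi_n(W)-\Phi^n(W)$ is compact and has norm at most $\varepsilon(W)$.*
3. *If $W$ is supported in the ball of radius $R$ about $0$, then $\Psi_n(W)$ is supported in the ball of radius $(R+5\kappa)\lambda^n$.*

*Proof.* The norm bound in (1) holds because there are finitely many colours. It implies the commutator bound when $r>\kappa\lambda^n$. Assume therefore that $r\le\kappa\lambda^n$.

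Consider the tiles $t$ for which $\pi_n(t)$ lies in the collar of some $s\in T_j$. They can be written uniquely as $t=\lambda^ns+y$, with $y$ in a finite set $F$ independent of $s$. They span a copy of $\ell^2(T_j)\otimes\ell^2(F)$. The operator $\Phi^n(W^{(j)})$ is supported on this subspace, where it equals $W_j\otimes1$, with $W_j$ the compression of $W$ to $\ell^2(T_j)$.

If $\phi_s(\lambda^{-n}t)\ne0$, then by (2.1) every tile within distance $r$ of $t$ lies in $\lambda^ns+F$. So the $r$-patch at $t$ depends only on $y$. Consequently $f_{j,n}$ and $f_{j,n}a$ are supported on the same subspace and have the form $1\otimes(\cdot)$. Both commute with $\Phi^n(W^{(j)})$, which gives

$$[f_{j,n}\Phi^n(W^{(j)}),a]=[f_{j,n},a]\,\Phi^n(W^{(j)}).$$

Lemma 2.1 now proves (1).

Let $q_j=\sum_vb_{j,v}b_{j,v}^*$. We have $f_{j,n}\Phi^n(q_j)=f_{j,n}$ and $\sum_jf_{j,n}=1$. Therefore

$$\Psi_n(W)-\Phi^n(W)=\sum_jf_{j,n}\,\Phi^n\Big(\sum_vb_{j,v}[W,b_{j,v}^*]\Big),$$

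which proves (2). Statement (3) follows from (2.1). ∎

**Lemma 4.5.** *Let $\eta>0$. Every contraction in $M_k(\mathfrak Q)$ has a contractive lift $W\in M_k(\mathfrak D)$ with $\varepsilon(W)\le\eta$ and $\varepsilon(\Phi W)\le\eta$. A unitary in the identity component has a unitary lift with these bounds.*

*Proof.* Let $\chi_R=\min(1,|X|/R)$. It differs from $1$ by a finite rank operator and tends strongly to $0$. By Lemma 2.1, $\|[\chi_R,b]\|\to0$ for $b\in\mathcal A$.

For $W\in M_k(\mathfrak D)$, the operator $\chi_RW\chi_R$ has the same image in $M_k(\mathfrak Q)$ as $W$. Since $[W,b]$ is compact, $\|[\chi_RW\chi_R,b]\|\to0$. The same holds after applying $\Phi$, because $\|\Phi(\chi_R)-\chi_{\lambda R}\|\le\kappa/R$. This proves the first claim.

For the second, write the unitary as a product of exponentials $e^{ih}$. Apply the cutoff to a self-adjoint lift of each $h$, and use $\|[e^{ih},b]\|\le\|[h,b]\|$. ∎

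## 5 Spectral dimension

Fix $0\ne x\in L$, and write $\theta=\theta(x)$ and $\delta=\delta(x)$.

### 5.1 The lower bound

**Theorem 5.1.** *If an even spectral triple satisfies (B) and has index map $x$, then $\mathcal N_D(R)\ge cR^{d+\delta}$ for large $R$.*

*Proof.* Every $n$-supertile contains at least $c_n$ tiles, where $c_n\ge c\lambda^{nd}$. Choose $c_n$ distinct tiles in $\omega^n(i)$ for each prototile $i$. Let $I_m$ send $\delta_s$ to the basis vector of the $m$-th chosen tile in $\omega^n(s)$. The $I_m$ are isometries with orthogonal ranges, so

$$\Theta_n(a)=\sum_{m=1}^{c_n}I_maI_m^*$$

is a $*$-homomorphism. By recognizability, it maps $A_r$ into $A_{r'}$ for some $r'\le C(r+1)\lambda^n$.

Let $p\in M_k(A)$ be the almost local projection obtained from $h\in M_k(\mathcal A)$. By (4.1), $I_mp(I^n)^*$ belongs to $M_k(A)$. It is a partial isometry between $\iota^n(p)$ and $I_mpI_m^*$. Hence $[\Theta_n(p)]=c_n\alpha^n[p]$.

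The projection $\Theta_n(p)$ is almost local, obtained from $\Theta_n(h)$. By (B) and (2.2), $\|[D,\Theta_n(p)]\|\le C_p\lambda^n$. Lemma 2.2 gives

$$c_n\,|x(\alpha^n[p])|\le k\,\mathcal N_D(C_p\lambda^n).$$

Apply this to finitely many $p$ whose classes span $K_0(A)\otimes\mathbb Q$. We obtain

$$\mathcal N_D(C\lambda^n)\ge c\lambda^{nd}\|\alpha^nx\|\ge c\lambda^{n(d+\delta)}.$$

Since $\mathcal N_D$ is nondecreasing, the theorem follows. ∎

### 5.2 The construction

**Theorem 5.2.** *There is an even geometric spectral triple with index map $x$ and $\mathcal N_D(R)\le CR^{d+\delta}(\log R)^C$ for large $R$.*

We write $x$ as a telescoping sum of rescaled copies of finitely many cycles. Pairing the terms in two ways gives an operator that equals the identity outside a ball of radius $C\lambda^n$ at level $n$.

*Proof.* **Step 1: relations.** Take $\tilde x$ and $\tilde q$ from Lemma 4.3, and let $\nu=\deg\tilde q$. In the basis $1,z,\dots,z^{\nu-1}$ of $\mathbb Z[z]/(\tilde q)$, let $(m_{ki})$ be the matrix of multiplication by $z$. Let $w_n\in\mathbb Z^\nu$ be the coordinate vector of $z^n$. Then

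$$w_0=(1,0,\dots,0),\qquad w_{n+1}(k)=\sum_im_{ki}w_n(i),\qquad|w_n|\le C(n+1)^\nu\theta^n.$$

Choose unitaries $V_0,\dots,V_{\nu-1}\in M_l(\mathfrak Q)$ with $[V_i]=\alpha^i\tilde x$. Put

$$Z_i=V_i^{-1}\oplus\bigoplus_k\Phi(V_k)^{\oplus m_{ki}}\oplus1\oplus\dots\oplus1,\qquad Y_k=V_k^{-1}\oplus V_k,$$

where a negative multiplicity means copies of the inverse.

By (4.2), $[Z_i]=-\alpha^i\tilde x+\alpha^{-1}\alpha^{i+1}\tilde x=0$. We include enough summands $1\in M_l$ for $Z_i$ to lie in the identity component. The unitaries $Y_k$ always lie there. Let $\ell$ bound the number of summands of each $Z_i$.

Fix a small $\eta>0$, to be specified in terms of these data. Lemma 4.5 provides unitary lifts $\tilde Z_i$ and $\tilde Y_k$, and a contractive lift $\tilde V_0$.

**Step 2: two block diagonal operators.** A *site* is a copy of $H\otimes\mathbb C^l$, so each summand of $Z_i$ acts on one site. Let $\mathbf H$ be the direct sum of the following blocks of sites, and let $Q$ act block by block.

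- There is a root block of level $0$. It consists of one site, on which $Q=\tilde V_0$.
- For each $n\ge0$ and each $i$, there are $|w_n(i)|$ blocks of level $n$. On each of them $Q=\Phi^n(\tilde Z_i)^{\operatorname{sign}w_n(i)}$.

Modulo compacts, each block of $Q$ is diagonal. A site that carries a summand $\Phi^n(V_k)^{\pm1}$ receives the label $(n,k,\pm)$ and has level $n$. A site that carries one of the added summands $1$ is *idle* and has the level of its block. Thus the sites in a block of level $n$ have level $n$ or $n+1$. There are at most $C(n+1)^\nu\theta^n$ sites of level $n$.

Count the labels $(n,k,\pm)$ with their signs. The non-root blocks of level $n$ contribute $-w_n(k)$. The blocks of level $n-1$, or the root if $n=0$, contribute $w_n(k)$. The total is zero, so we can pair the sites labelled $(n,k,+)$ with those labelled $(n,k,-)$.

Let $P$ act as $\Phi^n(\tilde Y_k)$ on each such pair, and as the identity on idle sites. Then $P$ is unitary, and $Q$ is unitary modulo compacts. Every entry of $PQ-1$, viewed as a matrix indexed by sites, is compact.

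**Step 3: truncation and smoothing.** Each row and column of $PQ-1$ has at most $2\ell$ nonzero entries. Consider an entry whose column lies in a block of level $n$. It has the form $\Phi^n(G)$. Up to subtracting $1$, the operator $G$ is a sum of at most two products. In each product, the first factor is $1$ or an entry of $\tilde Y_k$ or $\Phi(\tilde Y_k)$, and the second is $\tilde V_0$ or an entry of $\tilde Z_i^{\pm1}$.

Only finitely many operators $G$ occur. They are compact, and $\varepsilon(G)\le C\eta$. Compress each $G$ to a large ball to obtain $G'$ with $\|G-G'\|\le\eta$.

Let $F-1$ be the matrix obtained from $PQ-1$ by replacing each entry $\Phi^n(G)$ with $\Psi_n(G')$. Lemma 4.4 gives $\|F-PQ\|\le C_1\eta$, with $C_1$ independent of $\eta$.

Similarly, define $P'$ and $Q'$ by replacing $\Phi^n$ with $\Psi_n$ in the blocks of $P$ and $Q$, leaving the root unchanged. These are within $C_1\eta$ of $P$ and $Q$. Fix $\eta$ so small that $F$ and $P'Q'$ are within $1/2$ of $PQ$, and $P',Q'$ are within $1/2$ of $P,Q$. All these operators are then Fredholm.

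**Step 4: the index.** The operators $F$, $P'$ and $Q'$ commute with $A$ modulo compacts. Indeed, each entry does so, each level has finitely many sites, and by Lemma 4.4(1) the commutators at level $n$ tend to $0$ in norm.

The segment from $F$ to $P'Q'$ consists of Fredholm operators with this property. So for every projection $p$ over $A$,

$$\operatorname{index}(pFp)=\operatorname{index}(pP'p)+\operatorname{index}(pQ'p).$$

The blocks of $pP'p$ and $pQ'p$ of high level are uniformly invertible. Each index is therefore the sum of the indices of the blocks.

By Lemma 4.4(2), these block indices are the pairings of $p$ with $\Phi_*^n[Y_k]=0$, with $\pm\Phi_*^n[Z_i]=0$, and, at the root, with $[V_0]=\tilde x$. Hence

$$\operatorname{index}(pFp)=x([p]).\tag{5.1}$$

**Step 5: the Dirac operator.** Let $M$ act as $\lambda^n+|X|$ on each site of level $n$. It has compact inverse, and for large $R$

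$$\mathcal N_M(R)\le CR^d\sum_{\lambda^n\le R}(n+1)^\nu\theta^n\le CR^{d+\delta}(\log R)^{\nu+1}.$$

Put $D_+=FM$ on $\operatorname{dom}M$. Since $F$ is Fredholm, $D_+$ is closed and Fredholm. It defines a self-adjoint operator $D$ on $\mathbf H\oplus\mathbf H$.

We have $\|D_+\xi\|\ge c\|M\xi\|$ on a subspace of finite codimension. The operators $D_+^*D_+$ and $D_+D_+^*$ have the same nonzero spectrum. By min–max, $D$ has compact resolvent and $\mathcal N_D(R)\le C+2\mathcal N_M(CR)$.

Let $a\in A_r$ with $r\ge1$. Then

$$[D_+,a]=F[M,a]+[F,a]M.$$

The first term has norm at most $Cr\|a\|$ by Lemma 2.1. For the second, Lemma 4.4 shows that an entry $[\Psi_n(G'),a]$ has norm at most $C\min(1,r\lambda^{-n})\|a\|$ and is supported in a ball of radius $C\lambda^n+r$. The corresponding entry of $[F,a]M$ thus has norm at most

$$C\min(1,r\lambda^{-n})(\lambda^n+r)\|a\|\le2Cr\|a\|.$$

Each row and column has at most $2\ell$ such entries, so $\|[D_+,a]\|\le Cr\|a\|$. Taking adjoints gives the same bound for $D_+^*$. This proves (B).

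If $p$ is almost local, then $[M,p]$ is bounded, and

$$pD_+p=(pFp)(pMp)+pF(1-p)[M,p]p.$$

The last term is bounded, hence relatively compact. The operator $pMp$ is self-adjoint and invertible on the range of $p$. By (5.1), $\operatorname{index}(pD_+p)=x([p])$.

Finally, add the triple $D^{\rm met}$ of Corollary 3.4. The sum is geometric and has the same index map. Its counting function increases by $O(R^d\log R)$. ∎

### 5.3 The trace

The next statement extends to $A$ the identification in [JS] of the Dixmier trace with the frequency measure. The argument is a form of Connes' hypertrace argument [Co89].

**Proposition 5.3.** *For the triple of Theorem 5.2 and every $a\in A$,*

$$\lim_{s\downarrow d+\delta}\frac{\operatorname{Tr}\big(a(1+D^2)^{-s/2}\big)}{\zeta(s)}=\tau(a).$$

*Proof.* Work in an eigenbasis of $D$, with eigenvalues $\mu_i$, and put $\rho_i=(1+\mu_i^2)^{1/2}$. We have

$$|\rho_i^{-s}-\rho_j^{-s}|\le s|\mu_i-\mu_j|(\rho_i^{-s-1}+\rho_j^{-s-1}).$$

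For $a,b\in\mathcal A$, Cauchy–Schwarz gives

$$\big|\operatorname{Tr}\big([a,b](1+D^2)^{-s/2}\big)\big|\le\sum_{i,j}|\rho_i^{-s}-\rho_j^{-s}|\,|a_{ij}|\,|b_{ji}|\le2s\|[D,a]\|\,\|b\|\,\zeta(s+1).$$

The right side stays bounded as $s\downarrow d+\delta$, while $\zeta(s)\to\infty$ by Theorem 5.1. Every weak\* limit point of the states in question is therefore a trace, and so equals $\tau$. ∎

## 6 Examples

We apply the results to gap labels, and then show that self-similarity cannot be dropped.

### 6.1 Gap labels

The gap-labelling group is $\Gamma=\tau(K_0(A))$. Suppose a Hamiltonian in $\mathcal A$ has a spectral gap, with Fermi projection $p$. The integrated density of states in that gap is $\tau(p)\in\Gamma$.

**Corollary 6.1.** *Suppose that $\Lambda=\lambda^d$ is an algebraic unit, and let $\Lambda'$ be a conjugate of least modulus. Then $\Gamma$ is free of finite rank. For each nonzero homomorphism $\gamma:\Gamma\to\mathbb Z$, the map $\gamma\circ\tau$ is the index map of a geometric spectral triple. The least spectral dimension of such a triple is*

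$$d\left(1-\frac{\log|\Lambda'|}{\log\Lambda}\right).$$

*Proof.* The functional $\tau\circ\iota$ is a trace. Its value at $1$ is the ratio of the density of supertiles to that of tiles, which is $\Lambda^{-1}$. Hence $\tau\circ\alpha=\Lambda^{-1}\tau$.

By Proposition 4.1, $\Gamma$ is finitely generated over $\mathbb Z[\Lambda^{\pm1}]$. Since $\Lambda$ is a unit, it is finitely generated over $\mathbb Z$, and therefore free.

The minimal polynomial of $\Lambda^{-1}$ annihilates $x=\gamma\circ\tau$. Being irreducible, it equals $q_x$. So $\theta(x)=|\Lambda'|^{-1}$, and Theorems 5.1 and 5.2 apply. ∎

Each integer in a gap label is thus a Fredholm index. With $\phi$ the golden mean, the dimensions are as follows.

| Tiling | $d$ | $\Lambda$ | Least dimension |
|---|---|---|---|
| Fibonacci | $1$ | $\phi$ | $2$ |
| Tribonacci | $1$ | real root of $z^3-z^2-z-1$ | $3/2$ |
| Penrose | $2$ | $\phi^2$ | $4$ |
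| Ammann–Beenker | $2$ | $(1+\sqrt2)^2$ | $4$ |
| Danzer | $3$ | $\phi^3$ | $6$ |

In each case the commutative triple of [JS] has dimension $d$.

### 6.2 An index map that is not finitely summable

The following obstruction does not assume (B).

**Proposition 6.2.** *There are a repetitive aperiodic tiling of $\mathbb R$ with finite local complexity and a homomorphism $x:K_0(A)\to\mathbb Z$ that is not the index map of any spectral triple on $\mathcal A$ of finite spectral dimension.*

*Proof.* Every Cantor minimal system is strongly orbit equivalent to a minimal subshift of positive entropy [Su]. Strong orbit equivalence preserves the ordered group $K_0$ with its unit [GPS]. Start from a Sturmian system of irrational slope $\beta$. We obtain a tiling by labelled unit intervals that has exponential word complexity and satisfies

$$K_0(A)=\mathbb Z+\beta\mathbb Z\subset\mathbb R,\qquad[1]=1.$$

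Put $x(m+n\beta)=n$.

The projection associated with a word of length $r$ has its class in $(0,1)$, so $x$ does not vanish on it. Sum those on which $x$ has the majority sign. This gives a projection $p_r$ with $|x([p_r])|\ge\frac12e^{cr}$.

Suppose $D$ has index map $x$. The projection $p_r$ belongs to the algebra generated by $O(r)$ commuting projections $q$, namely the letter projections translated by at most $r$. By the Leibniz rule, each satisfies $\|[D,q]\|\le Cr$.

Average $D$ successively under conjugation by the symmetries $2q-1$. Each step changes it by at most $\|[D,q]\|$, and the result commutes with $p_r$. Hence $\|[D,p_r]\|\le Cr^2$.

Lemma 2.2 now gives $\mathcal N_D(Cr^2)\ge\frac12e^{cr}$, so the spectral dimension is infinite. ∎
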